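\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Bu{{\mathfrak{B}}_u}
\def\Bp{{\mathfrak{B}}_o}
\def\Bh{{\mathfrak{B}}_{rc}}
\def\Tmix{T_{\mathrm{mix}}}
\def\Trel{T_{\mathrm{rel}}}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\mm{\mathbf{m}}
\def\uu{\mathbf{u}}
\def\Var{\mathrm{Var}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}

\title{The Mean-Field Swendsen-Wang Algorithm at Every Temperature:\\ Scaling Windows and Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Swendsen-Wang algorithm for the ferromagnetic Potts model with $q\geq 3$ colors on the $n$-vertex complete graph, with edge probability $B/n$. For constant $B$, Galanis, \v{S}tefankovi\v{c} and Vigoda showed that its mixing time changes order at two thresholds $\Bu<\Bh$. We remove the assumption that $B$ is constant, and determine the mixing time for every $n$ and every $B\in(0,n)$ up to factors that depend only on $q$. The passage from constant to exponential mixing at $\Bu$ has a window of width $n^{-2/3}$. The passage from exponential to logarithmic mixing happens at distance $(\ln\ln n/(c_qn))^{1/3}$ below $\Bh$, for an explicit $c_q$. We also characterize the sequences $B(n)$ with diverging mixing time for which there is cutoff, and we find the cutoff time in each case.
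\end{abstract}

\section{Introduction}

A phase transition in a spin system often appears as a jump in the mixing time of the Markov chains used to simulate it. In a finite system the jump is spread over a window of temperatures that shrinks as the system grows. This paper describes these windows for the Swendsen-Wang algorithm on the complete graph.

A configuration of the mean-field $q$-state Potts model is a map $\sigma:V\to[q]$, where $|V|=n$. For $B\in(0,n)$, the Gibbs distribution is
\[\mu(\sigma)\propto(1-B/n)^{-m(\sigma)},\]
where $m(\sigma)$ counts the monochromatic edges of the complete graph on $V$. We write $p=B/n$ and $\beta=-\ln(1-p)$, so the range $0<B<n$ covers every inverse temperature $\beta>0$. Throughout, $q\geq3$ is a fixed integer. The model has three thresholds,
\[\Bu=\min_{y>0}\Big\{y+\frac{qy}{\e^y-1}\Big\}\quad<\quad\Bp=\frac{2(q-1)\ln(q-1)}{q-2}\quad<\quad\Bh=q.\]
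The ordered phase becomes locally stable at $\Bu$ and dominant at $\Bp$. The disordered phase stays locally stable until $\Bh$.

One step of the Swendsen-Wang (SW) algorithm has two parts.
\begin{itemize}
\item \emph{Percolation step:} retain each monochromatic edge independently with probability $p$.
\item \emph{Coloring step:} give each component of the retained graph an independent uniform color.
\end{itemize}
This chain is reversible for $\mu$. Let $\Tmix(\xi)$ be the first time at which its total variation distance from $\mu$ is at most $\xi$ from every start, and let $\Tmix=\Tmix(1/4)$. The relaxation time $\Trel$ is the inverse of the spectral gap. A sequence of chains has \emph{cutoff} if $\Tmix(\xi)/\Tmix\to1$ for all $\xi\in(0,1)$.

For $q=2$, Long, Nachmias, Ning and Peres \cite{LNNP} found the order of $\Tmix$ for every constant $B$. For $q\geq3$, Gore and Jerrum \cite{GJ} proved slow mixing at $\Bp$. Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} then treated all constant $B$: the mixing time is $\Theta(1)$ below $\Bu$, $\Theta(n^{1/3})$ at $\Bu$, $\exp(n^{\Omega(1)})$ in $(\Bu,\Bh)$, and $\Theta(\log n)$ from $\Bh$ on. Blanca and Sinclair \cite{BS} obtained related results for the Chayes-Machta dynamics. Later, Gheissari, Lubetzky and Peres \cite{GLP} raised the lower bound in $(\Bu,\Bh)$ to $\exp(\Omega(n))$, and Blanca and Song \cite{BSong} proved cutoff, with a bounded window, for constant $B>\Bh$.

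None of these results lets $B$ vary with $n$. For the single-site Glauber dynamics more is known. Ding, Lubetzky and Peres \cite{DLP} followed the mixing time through the critical point for $q=2$, and Cuff et al.\ \cite{CDLLPS} treated the approach to $\Bu$ from below for $q\geq3$. See also Kim and Lee \cite{KL} for sharp asymptotics at low temperatures.

Our main result gives matching upper and lower bounds for all pairs $(n,B)$. To state it, let
\[\Psi(x)=\sum_{i=1}^q\Big(\frac B2x_i^2-x_i\ln x_i\Big),\qquad \mm(z)=\Big(z,\frac{1-z}{q-1},\dots,\frac{1-z}{q-1}\Big),\qquad\Psi_1(z)=\Psi(\mm(z)).\]
For $B>\Bu$, the function $\Psi_1$ has one local maximum $a$ in $(1/q,1)$. For $\Bu<B<\Bh$ it also has a local minimum $s\in(1/q,a)$, and we define the \emph{barrier}
\[\Delta=\min\{\Psi_1(1/q),\Psi_1(a)\}-\Psi_1(s).\]
For all other $B$ we set $\Delta=0$.

\begin{theorem}\label{thm:main}
Let $q\geq3$. For all $n\geq2$ and all $B\in(0,n)$, the SW algorithm on the $n$-vertex complete graph satisfies the following, with implicit constants that depend only on $q$.
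\begin{enumerate}
\item If $B\leq\Bu$, then $\Tmix=\Theta\big(\min\{n^{1/3},(\Bu-B)^{-1/2}\}\big)$.
\item If $\Bu<B\leq\Bp$, then $\Tmix=\Theta\big(\min\{n^{1/3},(B-\Bu)^{-1/2}\}\,\e^{n\Delta}\big)$.
\item If $\Bp<B<\Bh$, then $\Tmix=\Theta\big(\e^{n\Delta}+\log n\big)$.
\item If $B\geq\Bh$, then $\Tmix=\Theta\big(1+\log(n/B)\big)$.
\end{enumerate}
\end{theorem}

Our second result decides when cutoff occurs. It involves the drift function of \cite{GSV},
\[F(z)=\frac1q+\Big(1-\frac1q\Big)g(z),\qquad\text{where $g(z)$ is the largest root $y$ of } y=z(1-\e^{-By}).\]
At $B=\Bu$ this function has a single fixpoint $a_u>1/q$. Let $F_u''<0$ be its second derivative there. We measure the distances to $\Bu$ and $\Bh$ by
\[\gamma=\max\big\{n^{-1/3},\min\{1,|B-\Bu|^{1/2}\}\big\},\qquad\eps=\max\big\{n^{-1/3},\min\{1,|B-\Bh|\}\big\}.\]

\begin{theorem}\label{thm:cutoff}
Let $q\geq3$, and let $B=B(n)\in(0,n)$ be such that $\Tmix\to\infty$.
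\begin{enumerate}
\item\label{it:c1} If $B\to\Bu$ and $n^{2/3}(\Bu-B)\to\infty$, then there is cutoff, and
\[\Tmix\sim t_0:=\pi\sqrt{\frac{2q\Bu}{|F_u''|\,(\Bu-B)}}.\]
\item\label{it:c2} If $B>\Bp$ and $\e^{n\Delta}=o(\log n)$, then there is cutoff, and $\Tmix\sim t_1+t_2$, where
\[t_1:=\frac{\ln(1/\eps)}{\ln(2-2/q)},\qquad t_2:=\frac{1}{\ln(1/F'(a))}\,\ln\frac{n/B}{\sqrt{1+n\e^{-B}}}.\]
\item\label{it:c3} If no subsequence satisfies the hypotheses of Part~\ref{it:c1} or of Part~\ref{it:c2}, then $\Trel=\Theta(\Tmix)$ and no subsequence has cutoff.
\end{enumerate}
\end{theorem}

Near $\Bu$ the barrier is of order $(B-\Bu)^{3/2}$, and near $\Bh$ it is
\begin{equation}\label{eq:cq}
\Delta=c_q(\Bh-B)^3+O\big((\Bh-B)^4\big),\qquad c_q=\frac{2(q-1)}{3q^3(q-2)^2}.
\end{equation}
So for $\Bp<B<\Bh$ there is cutoff if and only if $\ln\ln n-c_qn(\Bh-B)^3\to\infty$. Part~\ref{it:c1} is the SW counterpart of \cite[Theorem 2]{CDLLPS}. For constant $B>\Bh$, Part~\ref{it:c2} follows from \cite{BSong}.

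Section~\ref{sec:approach} sets up the scales and outlines the proof. Sections~\ref{sec:rg} and~\ref{sec:step} contain estimates for random graphs and for one SW step. Section~\ref{sec:slow} bounds the relaxation time from below. Section~\ref{sec:rapid} treats mixing inside one phase, and Section~\ref{sec:hit} bounds the time to cross the barrier. The theorems are deduced in Sections~\ref{sec:below} and~\ref{sec:above}.

\section{Proof Approach}\label{sec:approach}

We write $A\lesssim A'$ for $A=O(A')$ and $A\asymp A'$ for $A=\Theta(A')$. The letters $c,C$ denote positive constants that may change from line to line. The symbol $O_2(b)$ stands for a random term of $L^2$ norm $O(b)$, and ``w.h.p.'' means with probability $1-o(1)$. The norm $\|\cdot\|$ is the maximum norm, and $\uu=\mm(1/q)$.

\subsection{Critical points and the drift}
Let $d(z)=z-F(z)$ and $\Lambda=2-2/q>1$. The next lemma collects standard properties of $g$ and facts from \cite[Section 3]{GSV}.

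\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item The function $g$ vanishes on $[0,1/B]$. On $[1/B,\infty)$ it is smooth, with $g''<0$ and $1<g'\leq2$. The right derivative of $F$ at $1/B$ is $\Lambda$. In particular, $|d'|\leq1$.
\item A point $z=\e^y/(\e^y+q-1)$ with $y>0$ is a fixpoint of $F$ iff it is a critical point of $\Psi_1$, iff $B=h(y):=y+qy/(\e^y-1)$. At such a point,
\[Bz=\frac{y}{1-\e^{-y}},\qquad B\frac{1-z}{q-1}=\frac{y}{\e^y-1},\qquad\Psi_1''(z)=(F'(z)-1)\Big(\frac q{1-z}-\frac{qB}{q-1}\Big).\]
Moreover $h''>0$, $h(0)=q$ and $h'(0)=1-q/2$.
\item There is no fixpoint in $(1/q,1]$ for $B<\Bu$. The fixpoints there are $s$ and $a$ for $\Bu<B<\Bh$, and $a$ alone for $B\geq\Bh$. For $B>\Bu$ we have $F'(a)<1$.
\end{enumerate}
\end{lemma}

The global maxima of $\Psi$ on the simplex are $\uu$ for $B<\Bp$, the permutations of $\mm(a)$ for $B>\Bp$, and all of these for $B=\Bp$; see \cite{CET}.

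\begin{lemma}\label{lem:scales}
Uniformly for $\Bu<B<\Bh$ and $z\in[1/B,1]$,
\begin{gather*}
s-\frac1q\asymp Bs-1\asymp1-B\frac{1-s}{q-1}\asymp\Bh-B,\qquad a-s\asymp F'(s)-1\asymp1-F'(a)\asymp\sqrt{B-\Bu},\\
|d(z)|\asymp|z-s||z-a|,\qquad\Delta\asymp(\Bh-B)^3(B-\Bu)^{3/2},
\end{gather*}
and \eqref{eq:cq} holds. As $(B,z)\to(\Bu,a_u)$,
\begin{equation}\label{eq:fold}
d(z)=\frac{\Bu-B}{q\Bu}+\frac{|F_u''|}2(z-a_u)^2+o\big(|B-\Bu|+(z-a_u)^2\big).
\end{equation}
\end{lemma}
\begin{proof}
The smaller root of $h(y)=B$ is $y=2(q-B)/(q-2)+O((q-B)^2)$, and $s-1/q=(q-1)y/q^2+O(y^2)$. The two roots differ by $\Theta(\sqrt{B-\Bu})$. This gives the estimates on $s$ and $a-s$. Those on $d$ and $F'$ follow from $d(s)=d(a)=0$ and $d''\asymp1$. Along a branch $z(B)$ of critical points, the derivative of $\Psi_1(z(B))$ in $B$ is $\frac1{2q}+\frac{q}{2(q-1)}(z-1/q)^2$. Integrating from $\Bu$ and from $\Bh$ gives the estimates on $\Delta$. Finally, $Bg(z)$ is a function of $Bz$, so $B\,\partial_BF=zF'-F+1/q$. The right side is $1/q$ at $(\Bu,a_u)$, where $F'=1$. Thus \eqref{eq:fold} is Taylor's formula.
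\end{proof}

\subsection{Scales and regimes}
Set
\[R=\frac{\e^{n\Delta}}\gamma,\qquad\ell=\frac nB,\qquad H=n\eps^3\gamma^3,\qquad w=\frac1{\sqrt{n\eps}},\qquad W=\frac w{\sqrt\gamma}=\frac{\eps\gamma}{\sqrt H}.\]
One of $\eps,\gamma$ is always of order one, so $H\gtrsim1$. Near the barrier, $w$ is the size of the noise in one step and $W$ is the width of the barrier's top. Theorem~\ref{thm:main} says that $\Tmix\asymp R$ for $B\leq\Bp$, and $\Tmix\asymp R+\ln\ell$ for $B>\Bp$.

For bounded $n$ this is trivial, since every step colors all vertices $1$ with probability at least $q^{-n}$. If the theorem were false, it would therefore fail along a sequence $(n,B)$ with $n\to\infty$, and along all its subsequences. So it is enough to prove it along a subsequence of any given sequence, \emph{with constants that may depend on the sequence}. Theorem~\ref{thm:cutoff} can also be checked along subsequences. We thus assume that $B$ stays on one side of each threshold and that the ratios we consider have limits in $[0,\infty]$. There are four regimes:
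\begin{itemize}
\item \emph{high temperature:} $n^{2/3}(\Bu-B)\to\infty$;
\item \emph{critical:} $|B-\Bu|=O(n^{-2/3})$, where $W\asymp\gamma\asymp n^{-1/3}$ and $R\asymp n^{1/3}$;
\item \emph{metastable:} $\Bu<B<\Bh$ and $H\to\infty$, where $n\Delta\asymp H$;
\item \emph{low temperature:} $B\geq\Bh-O(n^{-1/3})$, where $R\asymp1$.
\end{itemize}
In the first three regimes $n\eps^3\to\infty$. Some arguments use a small constant $\eta>0$. Constants may depend on $\eta$, except those implicit in $O(\eta)$.

\subsection{Proof sketches}
\textbf{Slow mixing.} The SW chain can make macroscopic jumps, so a barrier in $\Psi$ is not by itself a bottleneck. We show that jumping over the barrier is no cheaper than standing on it. No loss in the exponent is affordable, even though near $\Bh$ the relevant random graphs are barely supercritical. The key is Lemma~\ref{lem:key}, which bounds both tails of the largest component of $G(m,p)$ by ratios of Potts weights.

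\textbf{Crossing the barrier.} We never estimate the probability of an uphill path. A potential function shows that the chain spends most of its time near the fixpoints of $F$. The time spent there is a Green function, which we bound through its Dirichlet form, in the spirit of the potential-theoretic approach to metastability \cite{BdH}. This needs only second moments and a local lower bound on one step.

\textbf{Cutoff.} Below the window at $\Bu$, the largest color class moves almost deterministically past $a_u$, which takes time $t_0$. Near $\Bh$, an initial imbalance of order $\eps$ grows by a factor $\Lambda$ per step, which takes time $t_1$. The chain then approaches the ordered phase at rate $F'(a)$, which takes time $t_2$.

\section{Random Graph Lemmas}\label{sec:rg}
Let $C_1,C_2,\dots$ be the components of $G(m,p)$ in decreasing order of size, with ties broken at random, and let $L_m=|C_1|$. Let $N_k(m)$ be the expected number of components of size $k$. Recall that for $pm<1$ the component $C(v)$ of a vertex $v$ has expected size at most $1/(1-pm)$.

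\subsection{The largest component and the Potts weights}
Suppose that $B\asymp1$. Fix an integer $m_0\leq2n$ with $\eps_0:=\beta m_0-1\geq n^{-1/3}$. Define
\[\phi(m)=\frac{\e^{\beta\binom m2}}{m!}\big(m_0\e^{-\beta(m_0-1)}\big)^m,\qquad\psi(m)=\phi(\min\{m,m_0\}),\]
with $\phi=0$ on negative integers. Under $\mu$, the probability of the color counts $(n_1,\dots,n_q)$ is proportional to $\prod_i\phi(n_i)$.

With $\zeta(y)=\ln y-\beta y$, we have $\ln\phi(m)-\ln\phi(m-1)=\zeta(m_0)-\zeta(m)$. Let $j^*<1/\beta$ solve $\zeta(j^*)=\zeta(m_0)$, and put $j_0=\lfloor j^*\rfloor$ and $k_0=m_0-j_0$. Then $\phi$ is nondecreasing on $[0,j_0]$ and nonincreasing on $[j_0,m_0]$. The number $k=m_0-j^*$ solves $k=m_0(1-\e^{-\beta k})$, so
\begin{equation}\label{eq:k0}
k_0=ng(m_0/n)+O(1)\asymp\eps_0n,\qquad1-\beta j^*\asymp\eps_0.
\end{equation}
Since $\zeta''(y)=-y^{-2}$, we have $|\zeta(y)-\zeta(m_0)|\gtrsim|y-j^*||y-m_0|/n^2$ for $y\leq2n$, with a matching upper bound for $y\geq j^*/2$. Summing, and writing $\nu_0=n/\eps_0$, we get
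\begin{equation}\label{eq:shape}
\begin{aligned}
\phi(m)&\lesssim\phi(j_0)\,\e^{-c(m-j_0)^2/\nu_0}&&\text{for }m\leq m_0,\\
\phi(m)&\gtrsim\phi(m_0)\,\e^{c(m-m_0)^2/\nu_0}&&\text{for }j_0\leq m\leq2n,\\
\phi(m)&\asymp\phi(j_0)&&\text{for }m=j_0+O(\sqrt{\nu_0}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:key}
We have $\phi(m)\Pr(L_m\leq k_0)\leq\psi(m)$ for all $m$, and $\phi(m)\Pr(L_m>k_0)\lesssim\phi(m_0)$ for all $m\leq m_0$.
\end{lemma}
\begin{proof}
Let $b_k=\phi(k)\Pr(G(k,p)\text{ is connected})$. Since $\phi(k)\phi(m-k)/\phi(m)=\binom mk\e^{-\beta k(m-k)}$, we have $\phi(m)N_k(m)=b_k\phi(m-k)$. Put $u(m)=\phi(m)\Pr(L_m\leq k_0)$. Conditioning on the component of one vertex gives
\[m\phi(m)=\sum_{k\geq1}kb_k\phi(m-k),\qquad mu(m)=\sum_{k\leq k_0}kb_ku(m-k).\]
We prove $u(m)\leq\psi(m)$ by induction. It is trivial for $m\leq m_0$. If $m>m_0$ and $k\leq k_0$, then $m-k\geq m_0-k\geq j_0$. As $\psi$ is nonincreasing on $[j_0,\infty)$, we get $u(m-k)\leq\psi(m-k)\leq\phi(m_0-k)$. Hence $mu(m)\leq m_0\phi(m_0)$, which completes the induction.

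If $m\leq m_0$ and $k>k_0$, then $m-k\leq m_0-k<j_0$, so $\phi(m-k)\leq\phi(m_0-k)$. Hence
\[\phi(m)\Pr(L_m>k_0)\leq\sum_{k>k_0}b_k\phi(m-k)\leq\phi(m_0)\sum_{k>k_0}N_k(m_0).\]
Expose the components of $G(m_0,p)$ one at a time until one has size above $k_0$. What remains is $G(j,p)$ with $j<j_0$. So the last sum is at most $1+j_0/((1-pj_0)k_0^2)$, which is $O(1)$ by \eqref{eq:k0}.
\end{proof}

\subsection{Bounded average degree}
We use three known estimates, as stated in \cite[Lemmas 15, 17 and 18]{GSV}.
\begin{itemize}
\item[(R1)] If $m^{-1/3}\leq pm-1=O(1)$, then $E\sum_{j\geq2}|C_j|^2\lesssim m/(pm-1)$.
\item[(R2)] If $pm-1\asymp1$, then $EL_m=ng(m/n)+O(m^{1/4})$.
\item[(R3)] If $pm\geq1-O(m^{-1/3})$ and $K$ is a constant, then with probability bounded away from zero, both $L_m\geq Km^{2/3}$ and $\sum_{j\geq2}|C_j|^2\leq m^{4/3}$.
\end{itemize}

\begin{lemma}\label{lem:moments}
Let $B=O(1)$, $m=zn\leq n$ and $\nu(z)=n/\max\{|Bz-1|,n^{-1/3}\}$. Then
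\[E(L_m-ng(z))^2+E\sum_{j\geq2}|C_j|^2\lesssim\nu(z).\]
\end{lemma}
\begin{proof}
For $Bz\leq1-n^{-1/3}$, use the bound on $E|C(v)|$. Next let $Bz\geq1+Kn^{-1/3}$ for a large constant $K$. The second term is covered by (R1). Apply Lemma~\ref{lem:key} with $m_0=m+r$ for $0\leq r\leq n$, and with $m_0=m-r$ for $0\leq r\leq(m-n/B)/2$. By \eqref{eq:k0}, \eqref{eq:shape} and $g'\leq2$, the events $L_m>ng(z)+2r+C$ and $L_m<ng(z)-2r-C$ have probability $O(\e^{-cr^2/\nu(z)})$ in the respective ranges. As $ng(z)\leq2(m-n/B)$, the second range reaches half of the largest possible downward deviation. This bounds the first term. In the remaining range, increase $p$ until $Bz=1+Kn^{-1/3}$ and use that $\sum_{j\geq1}|C_j|^2$ is increasing in the edge set.
\end{proof}

\subsection{Large average degree}
Let $Z_m$ be the number of vertices of $G(m,p)$ in components of size at most $m/2$.

\begin{lemma}\label{lem:dense}
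Suppose that $p\leq1/2$ and that $pm$ exceeds a large constant. Then each of $EZ_m$, $\Var Z_m$, $E(m-L_m-Z_m)^2$ and $E\sum_{j\geq2}|C_j|^2$ is $O(m\e^{-pm})$. If $pm\to\infty$, then $EZ_{m+1}-EZ_m\to0$.
\end{lemma}
\begin{proof}
Let $b=pm$; all sums below are over $k,k'\leq m/2$. Counting spanning trees gives $N_k(m)\leq\binom mkk^{k-2}p^{k-1}\e^{-\beta k(m-k)}$. Thus $k^2N_k(m)\e^{\beta k^2/2}\leq p^{-1}(\e b)^k\e^{-pk(m-3k/2)}$. This is $O(p^{-1}b\e^{-b})$ for $k\leq8$, and at most $p^{-1}(\e b\e^{-b/4})^k$ for all $k\leq m/2$. So
\[A:=\sum_kk^2N_k(m)\e^{\beta k^2/2}\lesssim m\e^{-b},\]
which bounds $EZ_m$ and the sum of squares. Since $N_{k'}(m-k)\leq N_{k'}(m)\e^{\beta kk'}$,
\[\Var Z_m\leq A+\sum_{k,k'}kk'N_k(m)N_{k'}(m)(\e^{\beta kk'}-1)\leq A+\beta A^2\lesssim m\e^{-b}.\]
We have $Z_m=m-L_m$ unless $Z_m=m$, and $m^2\Pr(Z_m=m)\leq4\Var Z_m$. Finally, $N_k(m+1)/N_k(m)=1+O(pk)$ for $k\leq m/2$. So $|EZ_{m+1}-EZ_m|\lesssim pA+m2^{-m/2}$, where the last term accounts for $k=(m+1)/2$.
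\end{proof}

\section{Tracking One Iteration}\label{sec:step}
The \emph{phase} of a configuration is its vector $x$ of color densities, sorted so that $x_1\geq\dots\geq x_q$. The phases form a reversible Markov chain, and $x'$ denotes the phase after one step from $x$. For both chains we write $P$ for the kernel, $\mu$ for the stationary law, and $\cE(f)=\langle f,(I-P)f\rangle_\mu$. In this section $B=O(1)$.

By Stirling's formula, $\mu(x)\asymp\e^{n\Psi(x)}/\mathcal Z$ whenever $x_q\gtrsim1$, where $\mathcal Z$ does not depend on $x$. At $B=\Bp$ the global maxima of $\Psi$ are nondegenerate, because $B<q$, $\Psi_1''(a)<0$ and $B(1-a)/(q-1)<1$. Laplace's method therefore gives, for every fixed $\delta>0$ and large $n$,
\begin{equation}\label{eq:laplace}
\mu(\|x-\uu\|\leq\delta)\geq c\ \text{ if }B\leq\Bp,\qquad\mu(\|x-\mm(a)\|\leq\delta)\geq c\ \text{ if }B>\Bp.
\end{equation}
These probabilities tend to $1$ unless $B\to\Bp$.

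\subsection{Concentration and a local lower bound}
As in \cite{GSV}, we use the event that the largest components of all color classes receive the same color. We call it a \emph{merge}. It has probability at least $q^{-q}$ and is independent of the percolation step.

\begin{lemma}\label{lem:step}
Let $b=\max_i\sqrt{\nu(x_i)}/n$, so that $b\leq n^{-1/3}$.
\begin{enumerate}
\item If $Bx_2\leq1$, then $x'=\mm(F(x_1))+O_2(b)$.
\item If $Bx_1-1\gtrsim1$ and $1-Bx_2\gtrsim1$, then $Ex_1'=F(x_1)+O(n^{-3/4})$.
\item For any $x$, conditionally on a merge, $x'=\mm(z)+O_2(b)$ with $z=\frac1q+(1-\frac1q)\sum_ig(x_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set aside the largest component of the largest class in Parts 1 and 2, and that of every class in Part 3. Given the percolation step, each color receives on average a $1/q$ share of the other vertices. The variance is at most the sum of the squared sizes of the other components. Since sorting does not increase the distance to $\mm(z)$, Parts 1 and 3 follow from Lemma~\ref{lem:moments}. In Part 2, the component set aside ends in the largest class except with probability $O(1/n)$, and we apply (R2).
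\end{proof}

A local limit theorem for the activation of near-critical components was proved in \cite{BSZ}. We need a bound for all $q$ colors at once, and we derive it from the classical Poisson representation of random forests.

\begin{lemma}\label{lem:local}
Let $B\asymp1$ and $n\eps^3\to\infty$. Suppose that $x_2\gtrsim1$, $1-Bx_2\asymp\eps$ and $|Bx_1-1|\gtrsim\eps$. Then $P(x,y)\gtrsim(nw)^{1-q}$ for all phases $y=\mm(F(x_1))+O(w)$.
\end{lemma}
\begin{proof}
Expose all components and their colors, except the tree components of the second class. Let $j$ be the number of vertices in those trees. Summing over cycles, the expected number of vertices of that class in other components is at most $\sum_{k\geq3}(Bx_2)^k/(1-Bx_2)\lesssim\eps^{-2}=o(nw)$. By Lemma~\ref{lem:moments}, with probability $\gtrsim1$ we have $j=nx_2-O(\eps^{-2})$ and the exposed color counts are $n\mm(F(x_1))-j\uu+O(nw)$. So it suffices to show that the colored forest attains each count vector $j\uu+O(nw)$ with sum $j$ with probability $\gtrsim(nw)^{1-q}$.

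The forest has law proportional to $v^{\#\text{edges}}$, where $v=p/(1-p)$. Let $T=vj$, so that $T\gtrsim1$ and $1-T\asymp\eps$. Put
\[\alpha_k=\frac{k^{k-2}}{qv\,k!}(T\e^{-T})^k\asymp nk^{-5/2}\e^{-\Theta(\eps^2k)}.\]
Let $Y_1,\dots,Y_q$ be independent copies of $\sum_kk\,\mathrm{Poi}(\alpha_k)$, with independent summands. By Cayley's formula, the color counts of the forest have the law of $(Y_i)$ given $\sum_iY_i=j$.

The identity $\sum_kk^{k-1}(T\e^{-T})^k/k!=T$ gives $EY_i=j/q$. Also $\Var Y_i\asymp n/\eps=(nw)^2$ and $\sum_kk^3\alpha_k\lesssim n\eps^{-3}=o((nw)^3)$, so $Y_i$ is asymptotically normal. For $|t|\leq\pi$,
\[-\ln|E\e^{itY_1}|=\sum_k\alpha_k(1-\cos kt)\gtrsim nt^2\sum_{k\leq\min\{\eps^{-2},\pi/|t|\}}k^{-1/2}\gtrsim\min\{|nwt|^2,|nwt|^{3/2}\}.\]
Fourier inversion and dominated convergence now give the local limit theorem. Thus $\Pr(Y_i=k)\lesssim1/(nw)$ for all $k$, with a matching lower bound for $k=j/q+O(nw)$. In particular $\Pr(\sum_iY_i=j)\lesssim1/(nw)$, and the claim follows.
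\end{proof}

\subsection{Good phases and strips}\label{sec:strips}
Here we exclude the low temperature regime. Let $\rho=1/B-1/q\gtrsim\eps$ and $z_-=1/B+\rho/8$. A phase is \emph{good} if $x_2\leq1/q+\rho/2$, and \emph{bad} otherwise. Let
\[\cU_0=\{x:x_1\leq1/q+\rho/2\},\qquad\cU=\{x\text{ good}:x_1\leq z_-\},\qquad\vartheta=(n\eps^3)^{-2/3}=o(1).\]
Note that $F(z_-)\leq1/q+\rho/4$. Lemma~\ref{lem:step} and Chebyshev's inequality give the following.
\begin{itemize}
\item[(G1)] For any $x$, the phase $x'$ is good with probability $\gtrsim1$. For good $x$ this probability is $1-O(\vartheta)$.
\item[(G2)] If $x\in\cU$, then $x'\in\cU_0$ with probability $1-O(\vartheta)$.
\item[(G3)] If $x\notin\cU$ is good, then $x_1'=F(x_1)+O_2(w)$.
\end{itemize}

In the critical regime the only \emph{center} is $a_u$. In the metastable regime $s$ is a center, and so is $a$ if $B\leq\Bp$. For a center $z_0$ and a constant $K>0$, define the \emph{strip}
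\[\Sigma(z_0,K)=\{x\text{ good}:|x_1-z_0|\leq KW\}.\]
Cut $[z_0-KW,z_0+KW]$ into $r=4\lceil\gamma^{-1/2}\rceil$ consecutive intervals $I_l$ of equal length, which is of order $w$. The \emph{boxes} of the strip are its subsets $Q_l=\{x:x_1\in I_l,\ \|x-\mm(x_1)\|\leq w\}$. In the metastable regime with $B>\Bp$, we also regard $\cU_0$ as a strip, with center $1/q$ and the single box $\{x:\|x-\uu\|\leq w\}$. Write $f(Q)$ for the unweighted average of $f$ on a box $Q$, and let $\varpi(z)=\e^{n\Psi_1(z)}/\mathcal Z$.

\begin{lemma}\label{lem:strip}
Let $\Sigma$ be a strip with center $z_0$.
\begin{enumerate}
\item\label{it:s1} For each $x\in\Sigma$, the law $P(x,\cdot)$ is at least $c$ times the uniform law on some box of $\Sigma$.
\item\label{it:s2} If $y_1=z_0+O(W)$ and $y=\mm(y_1)+O(w)$, then $\mu(y)\asymp\varpi(z_0)$. Also, $\mu(\Sigma)\asymp\gamma^{-1/2}(nw)^{q-1}\varpi(z_0)$.
\item\label{it:s3} For any function $f$ and any two boxes $Q,Q'$ of $\Sigma$, $\cE(f)\gtrsim\gamma\mu(\Sigma)(f(Q)-f(Q'))^2$.
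\end{enumerate}
\end{lemma}
\begin{proof}
Each box has $\Theta((nw)^{q-1})$ elements. By Lemma~\ref{lem:scales} and $x_2\geq(1-x_1)/(q-1)$, Lemma~\ref{lem:local} applies to every $x\in\Sigma$. On $\cU_0$ we have $F(x_1)=1/q$. On the other strips $|d(x_1)|\lesssim\gamma W\leq w$, so $P(x,y)\gtrsim(nw)^{1-q}$ whenever $x_1\in I_l$ and $y$ lies in $Q_l$ or an adjacent box. This proves Part~\ref{it:s1}.

We have $|\Psi_1'(z_0)|\lesssim1/(nW)$ and $|\Psi_1''(z_0)|\lesssim\eps\gamma=1/(nW^2)$. In the critical regime this holds because both derivatives are $O(n^{-2/3})$. Otherwise it follows from Lemmas~\ref{lem:facts} and~\ref{lem:scales} and from $\Psi_1''(1/q)=q(B-q)/(q-1)$. In the directions that fix $y_1$, the gradient of $\Psi$ at $\mm(y_1)$ vanishes and the second derivative is $B-(q-1)/(1-y_1)=O(\eps)$. Third-order terms contribute $O(nW^3)=O(H^{-1/2})$ to $n\Psi$. So $\mu(y)\asymp\varpi(z_0)$. By Part~\ref{it:s1} and stationarity, $\mu(\Sigma)\lesssim\sum_l\mu(Q_l)$, and Part~\ref{it:s2} follows.

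For Part~\ref{it:s3}, keep only the transitions between adjacent boxes. Jensen's inequality gives $\cE(f)\gtrsim r^{-1}\mu(\Sigma)\sum_l(f(Q_{l+1})-f(Q_l))^2$. Now use Cauchy-Schwarz and $r^{-2}\asymp\gamma$.
\end{proof}

In the metastable regime, the \emph{trap} $\cT$ is a strip with center $a$ if $B\leq\Bp$, and is $\cU_0$ if $B>\Bp$. By Part~\ref{it:s2},
\begin{equation}\label{eq:trap}
\mu(\cT)\asymp\e^{n\Delta}\mu(\Sigma(s,K)).
\end{equation}

\section{Slow Mixing in the Critical and Metastable Regimes}\label{sec:slow}

\begin{lemma}\label{lem:slow}
In the critical and metastable regimes, $\Trel\gtrsim R$.
\end{lemma}

Since $R\to\infty$ in these regimes, this gives $\Tmix\gtrsim R$ by the standard bound \cite[Chapter 12]{LP}
\begin{equation}\label{eq:rel}
\Tmix(\xi)\geq(\Trel-1)\ln(1/(2\xi)).
\end{equation}

\begin{proof}
We use $\Trel\geq\Var_\mu(f)/\cE(f)$. In the critical regime, let $f(x)=(1-|x_1-a_u|/W)_+$ on good phases and $f=0$ on bad ones. It is supported on $\Sigma=\Sigma(a_u,1)$. By (G1), (G3) and reversibility, $\cE(f)\lesssim(w^2/W^2+\vartheta)\mu(\Sigma)\lesssim\gamma\mu(\Sigma)$. Since $f\geq1/2$ on $\Sigma(a_u,1/2)$ and $f=0$ near $\uu$, we have $\Var_\mu(f)\gtrsim\mu(\Sigma)$. This settles the critical regime.

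Now consider the metastable regime. Draw $\sigma$ from $\mu$, and let $\omega$ be the graph produced by the percolation step. Given $\omega$, the configuration $\sigma$ and its successor are independent uniform colorings of the components. Hence, for any function $\tilde f$ of $\omega$,
\begin{equation}\label{eq:ES}
\cE(f)=E\,\Var(f(\sigma)\mid\omega)\leq E(f(\sigma)-\tilde f(\omega))^2.
\end{equation}
Let $S$ be the size of the largest class of $\sigma$, and $L$ the size of the largest component of $\omega$. Let $\mathcal I$ be the set of integers in $[ns,n(s+W)]$, and take
\[f=\frac1{|\mathcal I|}\sum_{m_0\in\mathcal I}\mathbf 1\{S>m_0\},\qquad\tilde f=\frac1{|\mathcal I|}\sum_{m_0\in\mathcal I}\mathbf 1\{L>k_0(m_0)\}.\]
Let $A_{m_0}$ be the event that the two indicators for $m_0$ differ. The sum of $1+|S-m_0|$ over any $k$ distinct integers $m_0$ is at least $k^2/4$. Therefore
\begin{equation}\label{eq:mismatch}
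\cE(f)\lesssim\frac1{nW}\max_{m_0\in\mathcal I}E\big[(1+|S-m_0|)\mathbf 1_{A_{m_0}}\big].
\end{equation}

Fix $m_0\in\mathcal I$, so that $\nu_0\asymp(nw)^2$. Write the law of the color counts as $C_\phi\prod_i\phi(n_i)$. On $A_{m_0}$, after a permutation of the colors, one of two things happens.
\begin{itemize}
\item[(i)] $n_1=S>m_0$, and no class contains a component larger than $k_0$.
\item[(ii)] All $n_i\leq m_0$, and class $1$ contains a component larger than $k_0$.
\end{itemize}
In both cases $|S-m_0|\leq|n_1-m_0|$. In both cases, by Lemma~\ref{lem:key}, the event occurs together with given counts $(n_i)$ with probability $O\big(C_\phi\phi(m_0)\prod_{i\geq2}\psi(n_i)\big)$.

Put $y_1=n_1-m_0$ and $y_i=n_i-j_0$ for $i\geq2$. By \eqref{eq:k0},
\[b:=\sum_iy_i=n-m_0-(q-1)j_0=-qn\,d(m_0/n)+O(1)=O(nw).\]
If $\|y\|>|b|$, then some $i\geq2$ has $n_i\leq m_0$ and $|y_i|\geq(\|y\|-|b|)/q$. In case (ii) this holds because $|y_1|\leq|b|+\sum_{i\geq2}|y_i|$. In case (i) it holds because $y_1>0$ and the negative coordinates of $y$ have total size at least $\|y\|-|b|$. By \eqref{eq:shape} and $\psi\leq\phi(j_0)$, it follows that
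\[\prod_{i\geq2}\psi(n_i)\lesssim\phi(j_0)^{q-1}\exp\big(-c\|y\|^2/(nw)^2\big).\]
Summing over $(y_2,\dots,y_q)$ bounds the expectation in \eqref{eq:mismatch} by $O\big((nw)^qC_\phi\phi(m_0)\phi(j_0)^{q-1}\big)$.

There is a count vector with $n_1=m_0$ and $n_i=j_0+O(nw)$ for $i\geq2$. By \eqref{eq:shape} its probability has order $C_\phi\phi(m_0)\phi(j_0)^{q-1}$, and by Lemma~\ref{lem:strip} it has order $\varpi(s)$. Hence
\[\cE(f)\lesssim\frac{(nw)^q\varpi(s)}{nW}\asymp\gamma\mu(\Sigma(s,1)).\]
One of the sets $\{f=0\}$, $\{f=1\}$ contains $\cT$, and the other has measure $\gtrsim1$ by \eqref{eq:laplace}. So $\Var_\mu(f)\gtrsim\mu(\cT)$, and \eqref{eq:trap} completes the proof.
\end{proof}

\section{Basic Rapid Mixing Results}\label{sec:rapid}
Write $\tau_\cA$ for the hitting time of a set $\cA$. We say that $\cA$ is \emph{$(t,\xi)$-mixing} if the laws at time $t$ from any two configurations in $\cA$ are within total variation distance $\xi$.

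\begin{lemma}\label{lem:hitmix}
Let $\cA$ be $(t,\xi)$-mixing. From any start, the distance from $\mu$ at time $T+t$ is at most $\Pr(\tau_\cA>T)+\xi+1-\mu(\cA)$. If $\xi\leq\mu(\cA)/2$ and $\Pr(\tau_\cA>T)\leq1/2$ from every start, then $\Tmix\lesssim(T+t)/\mu(\cA)^2$.
\end{lemma}
\begin{proof}
The first claim follows from the strong Markov property. By \eqref{eq:ES}, $P$ is positive semidefinite. So $\langle\mathbf 1_\cA,P^k\mathbf 1_\cA\rangle_\mu\geq\mu(\cA)^2$ for all $k$, and thus $P^k(\sigma,\cA)\geq\mu(\cA)-\xi$ for all $\sigma\in\cA$ and $k\geq t$. Two independent copies with arbitrary starts are therefore both in $\cA$ at time $T+t$ with probability at least $\mu(\cA)^2/16$. They can then be coupled in $t$ steps with probability at least $1/2$.
\end{proof}

To verify the mixing property we use the symmetry argument of \cite{LNNP,GSV}, which Blanca and Song \cite{BSong} extended to the ordered phase. Given two starting configurations, let $V_1,\dots,V_{q^2}$ be the common refinement of their color classes. The \emph{table} of a configuration lists the number of vertices of each color in each $V_i$. Tables form a Markov chain. Both laws at time $t$ are invariant under permutations within the parts, so their distance equals the distance between the laws of the tables. Let $n_i=|V_i|$ and $\kappa_i=\sqrt{1+n_i\e^{-B}}$.

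\begin{lemma}\label{lem:table}
Suppose that there are numbers $\Gamma_i^*$ with the following property. From each of two configurations, the percolation step determines a set $\Gamma$, equal to $V$ or to the complement of one component, such that for all $i$,
\[E\big||\Gamma\cap V_i|-\Gamma_i^*\big|\lesssim\kappa_i,\qquad E\sum_{v\in\Gamma\cap V_i}|C(v)|\lesssim\kappa_i^2.\]
Then the next tables can be coupled to agree with probability $\gtrsim1$.
\end{lemma}
\begin{proof}
After passing to a subsequence, each part is either \emph{small} ($\kappa_i=O(1)$) or \emph{big} ($\kappa_i\to\infty$). Realize the percolation step by keeping the monochromatic edges of a copy of $G(n,p)$. For a big part, the number of isolated vertices of $G(n,p)$ in $V_i$ has mean $(1+o(1))\kappa_i^2$ and variance $O(\kappa_i^2)$. So with probability at least $1/2$, the random variables in the hypothesis are $O(\kappa_i)$ and $O(\kappa_i^2)$, and we can reserve $\lfloor\kappa_i^2/2\rfloor$ isolated vertices of $\Gamma$ in every big part.

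On this event, the components in $\Gamma$ that meet small parts have $O(1)$ vertices in total. With probability $\gtrsim1$, they and $V\setminus\Gamma$ receive color $1$. Color the other unreserved components. By Chebyshev's inequality, with probability at least $1/2$ each color $j\geq2$ now has $(\Gamma_i^*-\kappa_i^2/2)/q+O(\kappa_i)$ vertices in each big $V_i$. Finally, color the reserved vertices.

Consider the tables whose entries for $j\geq2$ vanish in small parts and lie within $\kappa_i$ of $\Gamma_i^*/q$ in big parts. By the multinomial local limit theorem, each of them has probability $\gtrsim\prod_{i\text{ big}}\kappa_i^{1-q}$ from both configurations. Their number has the order of the inverse of this product.
\end{proof}

\subsection{The disordered phase}
\begin{lemma}\label{lem:dis}
Let $B\leq\Bp$. For every $\xi>0$ there is a constant $t$ such that $\cU_0$ is $(t,\xi)$-mixing.
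\end{lemma}
\begin{proof}
In $\cU_0$ all classes are uniformly subcritical. So Lemma~\ref{lem:table} applies with $\Gamma=V$ and $\Gamma_i^*=n_i$. By (G2), both copies stay in $\cU_0$ w.h.p.\ for any constant number of attempts.
\end{proof}

\subsection{The ordered phase}
Let $B>\Bp$ and $\ell\to\infty$, where $B\to\infty$ is allowed. Put $\kappa=\sqrt{1+n\e^{-B}}$ and $\lambda=F'(a)$. Then $1-1/q\leq\lambda\leq1-c$, and $\lambda\to1-1/q$ if $B\to\infty$. Since $\kappa^2\lesssim\ell$, we have $t_2=\ln(\ell/\kappa)/\ln(1/\lambda)\asymp\ln\ell$.

Let $M=n(1-x_1)$ be the number of \emph{minority} vertices, those outside the largest class. If $B=O(1)$, let $M_*=n(1-a)$. If $B\to\infty$, use Lemma~\ref{lem:dense} to choose an integer $M_*\in[0,\ell]$ with $M_*=(q-1)EZ_{n-M_*}+O(1)$. In both cases $M_*\lesssim\kappa^2$. Define
\[\cO_\delta=\{x:n\|x-\mm(1-M_*/n)\|\leq\delta\ell\}.\]

\begin{lemma}\label{lem:ord}
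For every small $\eta>0$ there is $\delta>0$ such that the following hold.
\begin{enumerate}
\item\label{it:o0} From $\cO_\delta$, one step leaves $\cO_\delta$ with probability $O(1/\ell)$.
\item\label{it:o1} $\cO_\delta$ is $((1+O(\eta))t_2,\,o(1))$-mixing.
\item\label{it:o2} $\mu(|M-M_*|<\kappa\ln\ell)\geq\mu(\cO_\delta)-o(1)$.
\item\label{it:o3} From a phase in $\cO_\delta$ with $|M-M_*|\gtrsim\ell$, w.h.p.\ $|M-M_*|\geq\kappa\ln\ell$ for $(1-O(\eta))t_2$ steps.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $\delta$, phases in $\cO_\delta$ have $Bx_1-1\gtrsim1$ and $1-Bx_2\gtrsim1$. Take a step from such a phase, and let $\Gamma$ be the complement of the largest component of the largest class. Then
\begin{equation}\label{eq:Gamma}
(1-1/q)|\Gamma|-M_*=\lambda_x(M-M_*)+O_2(\kappa)
\end{equation}
for a deterministic $\lambda_x$ with $|\lambda_x-\lambda|\leq\eta$. For bounded $B$, this holds because $(1-1/q)|\Gamma|=n(1-F(x_1))+O_2(\sqrt n)$. For $B\to\infty$, it holds because $p(n-M)=B-O(1)$, so Lemma~\ref{lem:dense} gives $|\Gamma|=M+EZ_{n-M_*}+o(|M-M_*|)+O_2(\kappa)$.

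If a set $U$ contains $M_U$ minority vertices, then by Lemmas~\ref{lem:moments} and~\ref{lem:dense} and symmetry,
\begin{equation}\label{eq:susc}
E\sum_{v\in\Gamma\cap U}|C(v)|\lesssim M_U+|U|\e^{-B}.
\end{equation}
So each color receives $|\Gamma\cap U|/q+O_2\big(\sqrt{M_U+|U|\e^{-B}}\big)$ vertices of $\Gamma\cap U$. Let $M'$ count the vertices that do not receive the color of $V\setminus\Gamma$. Then
\begin{equation}\label{eq:M}
M'-M_*=\lambda_x(M-M_*)+O_2\big(\kappa+\sqrt{|M-M_*|}\big),
\end{equation}
and each other color has $M'/(q-1)+O_2(\sqrt\ell)$ vertices. Hence, except with probability $O(1/\ell)$, the step is \emph{regular}: it ends in $\cO_\delta$, with $V\setminus\Gamma$ in the largest class. This proves Part~\ref{it:o0}. W.h.p.\ the first $O(\ln\ell)$ steps are all regular.

Let $M_i$ count the minority vertices in $V_i$, and define
\[D_i=M_i-\frac{n_i}nM,\qquad\Xi=\frac{|M-M_*|}\kappa+\sum_i\frac{|D_i|}{\kappa_i}.\]
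Since $n_i\kappa^2/n\leq\kappa_i^2$, both $M_i$ and $n_iM/n$ are $O(\kappa_i^2(1+\Xi))$. The set $\Gamma$ contains a uniformly random subset of the largest class, of relative size $\chi=(|\Gamma|-M)/(n-M)$, and $E\chi\lesssim\e^{-B}$. A hypergeometric variable has variance at most its mean, so
\begin{equation}\label{eq:hyper}
|\Gamma\cap V_i|-\frac{n_i}n|\Gamma|=(1-\chi)D_i+O_2(\kappa_i).
\end{equation}
After the coloring step, $D_i$ thus becomes $(1-1/q)(1-\chi)D_i+O_2(\kappa_i\sqrt{1+\Xi})$. Stop the chain and set $\Xi=0$ at the first irregular step. With \eqref{eq:M}, we obtain
\begin{equation}\label{eq:Xi}
E\,\Xi'\leq(\lambda+\eta)\Xi+C\sqrt{1+\Xi}\leq(\lambda+2\eta)\Xi+C'.
\end{equation}

Initially $|D_i|\lesssim\min\{n_i,\ell\}$, so $\Xi\lesssim\ell/\sqrt{1+\ell\e^{-B}}$. This exceeds $\ell/\kappa$ by a factor of at most $\sqrt B$ if $B\leq\ln n$, and at most $\sqrt2$ otherwise. So $\Xi\leq(\ell/\kappa)^{1+o(1)}$, and $E\,\Xi=O(1)$ after $(1+O(\eta))t_2$ steps. Starting the chain from $\mu$ gives Part~\ref{it:o2}.

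Now run two copies. By \eqref{eq:Xi}, the sum of their values of $\Xi$ has drift at most $-1$ while it exceeds a large constant $K$. So the further time until the sum is at most $K$ has bounded expectation, and so does each later return time. Whenever the sum is at most $K$, Lemma~\ref{lem:table} applies with $\Gamma_i^*=\frac{n_i}n\frac{q}{q-1}M_*$, by \eqref{eq:Gamma}, \eqref{eq:susc} and \eqref{eq:hyper}. Hence the tables coalesce w.h.p.\ within $\eta t_2$ further steps. This proves Part~\ref{it:o1}.

Finally, let $u=|M-M_*|\geq\kappa$. By \eqref{eq:M}, the next value is at least $(\lambda-2\eta)u$ except with probability $O(\kappa/u)$. Along the geometric sequence from $c\ell$ down to $\kappa\ln\ell$, these probabilities sum to $O(1/\ln\ell)$. This proves Part~\ref{it:o3}.
\end{proof}

\section{Crossing the Barrier}\label{sec:hit}
In this section we again exclude the low temperature regime. If $B\leq\Bp$, let $z_+=1$ and $\cD=\cU$. If $B>\Bp$, let $z_+=s+c\eps$, with $c$ so small that $z_+\leq(s+a)/2$, and let $\cD=\{x\text{ good}:x_1>z_+\}$.

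\begin{lemma}\label{lem:hit}
From every phase, $E\tau_\cD\lesssim R$.
\end{lemma}

If $z_-\geq1$, this follows from (G1). So assume $z_-<1$, which gives $B>1$ and $\rho\asymp\eps$.

\subsection{The potential function}
At $B=\Bu$, the argument of \cite{GSV} uses a potential whose derivative is $1/d$ away from the fixpoint. We use a smoothed version that works in all three regimes. Let $\theta=A\gamma W=A\sqrt\gamma\,w$, where $A$ is a large constant. Let $z^+=\max\{z_+,F(z_+)\}$. Let $I$ be the interval $[1/B,z^+]$ or, when $B>\Bu$, one of its two parts $[1/B,s]$ and $[s,z^+]$. Define
\[\varphi_I(z)=\int_{I\cap[0,z]}\frac{d(y)}{d(y)^2+\theta^2}\,\mathrm dy,\qquad\Phi_I(x)=\begin{cases}\varphi_I(x_1)&\text{if $x$ is good},\\1+\max\varphi_I&\text{if $x$ is bad}.\end{cases}\]
A phase is \emph{active} if it is good and $z_-<x_1\leq z_+$. An active phase is \emph{slow} if $|d(x_1)|\leq\theta$, and \emph{fast} otherwise.

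In the high temperature regime, \eqref{eq:fold} and compactness give $d(z)\asymp\gamma^2+(z-a_u)^2$ on $[1/B,1]$. Since $\theta=o(\gamma^2)$ there, no phase is slow. In the other two regimes, Lemma~\ref{lem:scales} gives a constant $K_0$ such that $|d|>\theta$ on $[1/B,z_+]$ except within $K_0W$ of a center. Let $\Sigma_0=\Sigma(z_0,K_0)$, where $z_0=a_u$ in the critical regime and $z_0=s$ in the metastable regime. In the metastable regime with $B\leq\Bp$, take $\cT=\Sigma(a,K_0)$. In the critical regime, set $\cT=\emptyset$. Then all slow phases lie in $\Sigma_0\cup\cT$.

The oscillation of $\Phi_I$ is $O(1+\int_I\mathrm dy/(|d(y)|+\theta))$, and $|I|\lesssim\eps$. By Lemma~\ref{lem:scales}, it is $O(\gamma^{-1}\ln H)$ in the metastable regime and $O(\gamma^{-1})$ otherwise. Since $\vartheta=\gamma^2H^{-2/3}$,
\begin{equation}\label{eq:osc}
\operatorname{osc}\Phi_I\lesssim R,\qquad\vartheta\,(\operatorname{osc}\Phi_I)^2\lesssim1,\qquad\vartheta\operatorname{osc}\Phi_I=o(1).
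\end{equation}

\begin{lemma}\label{lem:drift}
Let $A$ be large enough. If $x$ is bad, or if $x$ is fast and $x_1\in I$, then $E\Phi_I(x')\leq\Phi_I(x)-c$. If $x$ is active and $x_1\in I$, then $E\Phi_I(x')\leq\Phi_I(x)+1$ and $\Var\,\Phi_I(x')\lesssim1/\gamma$.
\end{lemma}
\begin{proof}
For bad $x$, use (G1). Let $x$ be active with $z=x_1\in I$, and write $\varphi=\varphi_I$. By (G1) and \eqref{eq:osc}, replacing $\Phi_I(x')$ by $\varphi(x_1')$ introduces an error with mean $o(1)$ and second moment $O(1)$.

First consider the deterministic step. Since $F$ is monotone, $d$ does not change sign between $z$ and $F(z)$. So $\varphi(F(z))\leq\varphi(z)$. Suppose that $x$ is fast and $F(z)\in I$. On the half of the segment from $z$ to $F(z)$ nearest to $z$, we have $\frac12|d(z)|\leq|d|\leq\frac32|d(z)|$. Hence $\varphi(z)-\varphi(F(z))\geq1/13$. If instead $F(z)\notin I$, then $F(z)<1/B$, and the decrease is at least $\varphi(z_-)$. This is also at least $1/13$, because $\frac34\rho\leq d\leq\frac98\rho$ on $[1/B,z_-]$ and $\theta=o(\rho)$.

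Next consider the noise. The function $\varphi$ is $\theta^{-1}$-Lipschitz, so (G3) gives
\[\varphi(x_1')-\varphi(F(z))=O_2\big(1/(A\sqrt\gamma)\big).\]
This bounds the variance. If $\gamma\asymp1$, it also shows that the mean of this difference is $O(1/A)$.

If $\gamma\to0$, then $B\to\Bu$ and $w\asymp n^{-1/2}$. On $[1/B,1]$ we have $d''\asymp1$ and $\min d=O(\gamma^2)$, so $|d'|\lesssim\gamma+\sqrt{|d|}$. Apart from a possible jump of size $O(1)$ at $1/B$, the derivative $\varphi'$ is continuous, and
\[|\varphi''|\leq\frac{|d'|}{d^2+\theta^2}\lesssim\gamma\theta^{-2}+\theta^{-3/2}.\]
By Taylor's formula and Lemma~\ref{lem:step},
\[|E\varphi(x_1')-\varphi(F(z))|\lesssim w+n^{-3/4}/\theta+(\gamma\theta^{-2}+\theta^{-3/2})w^2\lesssim o(1)+A^{-3/2}.\]
The implicit constants do not depend on $A$, so the lemma follows for large $A$.
\end{proof}

In the critical and metastable regimes, let $\Sigma_K=\Sigma(z_0,2K)$ for a constant $K>K_0$. Its two end boxes satisfy $|x_1-z_0|\geq KW$. Let $Q_\cD$ be the end box on the side of $\cD$, and let $Q_\cT$ be the other one.

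\begin{lemma}\label{lem:escape}
For every $\xi>0$, the following hold with probability at least $1-\xi$ if $K$ is large enough. From $Q_\cD$, the chain reaches $\cD$ before $\Sigma_0\cup\cT$. In the metastable regime, from $Q_\cT$ it reaches $\cT$ before $\cD$.
\end{lemma}
\begin{proof}
Let $x$ be the starting phase. If $B>\Bu$, let $I$ be the one of $[1/B,s]$ and $[s,z^+]$ that contains $x_1$. Otherwise let $I=[1/B,1]$. Stop the chain as soon as its phase is not a fast phase with first coordinate in $I$. Call a phase \emph{forbidden} if it is bad, lies in $\Sigma_0$, or lies on the other side of $z_0$ from $x$.

Suppose that the stopped chain visits no forbidden phase. If it starts below $z_0$, it stops in $\cU$, and by (G2) its next step is in $\cU_0$ w.h.p. If it starts above $s$, it stops in $\cT$ when $B\leq\Bp$ and in $\cD$ when $B>\Bp$. So it suffices to bound the probability of visiting a forbidden phase.

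In the critical regime $\varphi_I$ is nondecreasing, and $\Phi_I$ is a nonnegative supermartingale along the stopped chain. By \eqref{eq:fold}, it starts at a value $O(1/(KW))$ and is at least $c/W$ on forbidden phases. The probability is therefore $O(1/K)$.

In the metastable regime, $\theta\leq|d(y)|\lesssim\gamma|y-s|$ for $K_0W\leq|y-s|\leq KW$. So $\Phi_I\geq\Phi_I(x)+b/\gamma$ on forbidden phases, where $b=c\ln(K/K_0)$. By Lemma~\ref{lem:drift}, a visit at time $t$ forces the martingale part of $\Phi_I$ to be at least $ct+b/\gamma$. By the H\'ajek-R\'enyi inequality for martingales \cite{Chow}, this happens for some $t$ with probability at most
\[\sum_{t\geq1}\frac{C/\gamma}{(ct+b/\gamma)^2}=O(1/b).\qedhere\]
\end{proof}

\subsection{The time spent near the fixpoints}

\begin{lemma}\label{lem:green}
In the critical and metastable regimes, the expected number of visits to $\Sigma_0\cup\cT$ before $\tau_\cD$ is $O(R)$ from every phase.
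\end{lemma}
\begin{proof}
Let $\Sigma$ be $\Sigma_0$ or, in the metastable regime, $\cT$. Let $J(x)$ be the expected number of visits to $\Sigma$ before $\tau_\cD$, starting from $x$. Let $J^*=\max J$; we may assume that $J^*\to\infty$. We have $J=0$ on $\cD$ and $J-PJ=\mathbf 1_\Sigma$ off $\cD$. Hence
\begin{equation}\label{eq:green}
\cE(J)=\langle J,\mathbf 1_\Sigma\rangle_\mu\leq J^*\mu(\Sigma).
\end{equation}
The maximum of $J$ is attained in $\Sigma$. By Part~\ref{it:s1} of Lemma~\ref{lem:strip}, every strip that contains $\Sigma$ has a box $Q$ with $J^*\leq1+cJ(Q)+(1-c)J^*$. For this box, $J(Q)\geq\frac34J^*$.

Let $\Sigma=\Sigma_0$. For large $K$, Lemma~\ref{lem:escape} gives $J\leq J^*/2$ on $Q_\cD$. So two boxes of $\Sigma_K$ have averages that differ by at least $J^*/4$. Part~\ref{it:s3} of Lemma~\ref{lem:strip} and \eqref{eq:green} then give $J^*\lesssim1/\gamma$.

Let $\Sigma=\cT$. If some box of $\cT$ has average at most $J^*/2$, the same argument inside $\cT$ gives $J^*\lesssim1/\gamma$. Otherwise, Part~\ref{it:s1} of Lemma~\ref{lem:strip} gives $J\geq PJ\geq c_0J^*$ on all of $\cT$, for a constant $c_0\in(0,1]$ that does not depend on $K$. Apply Lemma~\ref{lem:escape} with $\xi=c_0/4$. Then $J\geq c_0J^*/2$ on $Q_\cT$ and $J\leq c_0J^*/4$ on $Q_\cD$. Therefore
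\[\gamma\mu(\Sigma_K)(J^*)^2\lesssim\cE(J)\leq J^*\mu(\cT),\]
and $J^*\lesssim R$ by \eqref{eq:trap}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Take $I=[1/B,z^+]$. A phase outside $\cD$ is bad, fast or slow, or else $B>\Bp$ and it lies in $\cU$. The drift of $\Phi_I$ is at most $-c$ at bad and fast phases, and at most $1$ at slow phases. It is at most $o(1)$ on $\cU$, by (G2) and \eqref{eq:osc}, since $\Phi_I\geq0$ on $\cU$ and $\Phi_I=0$ on $\cU_0$. By optional stopping,
\[E\tau_\cD\lesssim\operatorname{osc}\Phi_I+E\,\#\{t<\tau_\cD:\text{the phase at time $t$ is slow or in }\cU\}.\]
When $B>\Bp$, each visit to $\cU$ is followed by a visit to $\cU_0=\cT$ with probability at least $1/2$. So both terms are $O(R)$, by \eqref{eq:osc} and Lemma~\ref{lem:green}.
\end{proof}

\section{Mixing Time for $B\leq\Bp$}\label{sec:below}

\begin{proof}[Proof of Part~\ref{it:c1} of Theorem~\ref{thm:cutoff}]
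Here $\gamma\to0$ and $n\gamma^3\to\infty$. On $[1/B,1]$ we have $d(z)\asymp\gamma^2+(z-a_u)^2$ and $|d'|\lesssim\sqrt d$. Let $\varphi(z)=\int_{1/B}^z\mathrm dy/d(y)$, extended linearly below $1/B$. By \eqref{eq:fold}, $\varphi(1)\sim t_0\asymp1/\gamma$. Moreover $|\varphi'|\lesssim\gamma^{-2}$, $|\varphi''|\lesssim\gamma^{-3}$, and
\[\varphi(z)-\varphi(F(z))=1+O\big(\sqrt{d(z)}\big)\qquad\text{for }z_-<z\leq1.\]
For small $d(z)$ this follows from $|d'|\lesssim\sqrt d$. Otherwise $[F(z),z]$ stays away from $a_u$ and the left side is bounded. For active $x$, Lemma~\ref{lem:step} now gives
\[E\varphi(x_1')-\varphi(x_1)=-1+O\big(\sqrt{d(x_1)}+n^{-3/4}\gamma^{-2}+n^{-1}\gamma^{-3}\big),\qquad\Var\,\varphi(x_1')\lesssim n^{-1}\gamma^{-4}.\]
The last two terms in the first error are $o(1)$.

Start from an active phase. Let $z_t$ be the largest density at time $t$, and let $\tau$ be the first time the phase is not active. By Lemma~\ref{lem:hit}, $E\tau\lesssim1/\gamma$. By (G1), w.h.p.\ $\tau=\tau_\cU$, and then $\varphi(z_\tau)=O(1)$. Optional stopping for $z_t$ gives $E\sum_{t<\tau}d(z_t)\leq1+o(1)$. By Cauchy-Schwarz, $E\sum_{t<\tau}\sqrt{d(z_t)}\lesssim\gamma^{-1/2}$. The martingale part of $\varphi(z_\tau)$ has variance $O(n^{-1}\gamma^{-5})=o(\gamma^{-2})$. Hence
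\[\tau_\cU=\varphi(z_0)+o(t_0)\quad\text{w.h.p.}\]

By (G1) and (G2), the chain therefore reaches $\cU_0$ within $(1+o(1))t_0$ steps w.h.p., from any start. Also $\mu(\cU_0)\to1$. Lemmas~\ref{lem:hitmix} and~\ref{lem:dis} give $\Tmix(\xi)\leq(1+o(1))t_0$ for each $\xi$. From a monochromatic start, w.h.p.\ the chain avoids $\cU\supseteq\cU_0$ for $(1-o(1))t_0$ steps. This gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $B\leq\Bp$]
By Lemma~\ref{lem:hit} and (G2), the chain reaches $\cU_0$ in $O(R)$ steps with probability at least $1/2$. Lemmas~\ref{lem:hitmix} and~\ref{lem:dis} and \eqref{eq:laplace} give $\Tmix\lesssim R$. In the critical and metastable regimes, the lower bound follows from Lemma~\ref{lem:slow}. In the high temperature regime it is trivial if $\gamma\asymp1$, and was just proved if $\gamma\to0$.
\end{proof}

\section{Mixing Time for $B>\Bp$}\label{sec:above}
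The first vertex of a component has no earlier neighbor. So $G(m,p)$ has at most $\sum_{i\geq0}(1-p)^i=\ell$ components in expectation. By Jensen's inequality, each step colors all vertices $1$ with probability at least $q^{-q\ell}$. Thus $\Tmix\asymp1$ if $\ell=O(1)$, and from now on we assume $\ell\to\infty$.

\subsection{Reaching the ordered phase}
Suppose first that $\eps\to0$. We sharpen the geometric growth argument used at $B=\Bh$ in \cite[Section 8]{GSV}. Write $y=x_1-1/q$, and call $x$ \emph{polarized} if $y\geq\eps/\eta$ and $x_2\leq1/q-y/(2q)$.

\begin{lemma}\label{lem:grow}
Let $\eps\to0$, let $\eta$ be small and let $\delta>0$. From a polarized phase, the chain reaches $\cO_\delta$ within $(1+O(\eta))t_1$ steps with probability $1-O(\eta)$. If initially $y\leq2\eps/\eta$, then with probability $1-O(\eta)$ this takes at least $(1-O(\eta))t_1$ steps, and $x_1\leq a-c$ up to and including the arrival.
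\end{lemma}
\begin{proof}
For polarized $x$ we have $|1/B-1/q|\leq\eta y$, so $Bx_1-1\gtrsim y$ and $1-Bx_2\gtrsim y$. By Lemma~\ref{lem:step}, $\|x'-\mm(F(x_1))\|\leq\eta y$ except with probability at most $C/(\eta^2ny^3)$, with $C$ independent of $\eta$. If $y\leq\eta$, then $F(x_1)-1/q=(\Lambda+O(\eta))y$. So, outside the exceptional event, $x'$ is polarized and $y'=(\Lambda+O(\eta))y$. The exceptional probabilities decrease geometrically, and they sum to $O(\eta)$ because $n\eps^3\geq1$.

Thus $y$ exceeds $\eta$ within $(1+O(\eta))t_1$ steps. If initially $y\leq2\eps/\eta$, this takes at least $(1-O(\eta))t_1$ steps and ends with $y\leq2\eta$. From there, by Lemma~\ref{lem:step}, the phase follows the iterates of $F$ up to $o(1)$ for any constant number of steps, w.h.p. The iterates converge to $a$ monotonically. As $F'\gtrsim1$, they stay a constant distance below $a$ for a constant number of steps if they start so.
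\end{proof}

\begin{lemma}\label{lem:reach}
For small $\eta$ and any $\delta>0$, from every phase the chain reaches $\cO_\delta$ within $O(R)+(1+O(\eta))t_1$ steps with probability $1-O(\eta)$.
\end{lemma}
\begin{proof}
We show that, with probability $\gtrsim1$, in $O(R)$ steps the chain reaches $\cO_\delta$ if $\eps\asymp1$, and a polarized phase if $\eps\to0$. Repeating this attempt and using Lemma~\ref{lem:grow} proves the claim.

\textbf{Case I: $B\to\infty$.} By Lemma~\ref{lem:dense}, $E(m-L_m)\lesssim\ell$ for all $m$; this is trivial when $pm=O(1)$. So after a merge, $EM\lesssim\ell$. In any step, the next value of $M$ has mean at most $(1-1/q)(M+EZ_{n-M})$, and $EZ_{n-M}\lesssim n\e^{-B/q}=o(\ell)$. After $O(1)$ further steps, $M\leq\delta\ell/2$ with probability at least $1/2$. Since $M_*=o(\ell)$, the phase is then in $\cO_\delta$.

\textbf{Case II: $\eps\asymp n^{-1/3}$.} Apply (R3) to the largest class, and then merge. By the computation in Lemma~\ref{lem:step}, with probability $\gtrsim1$ we get $\|x'-\mm(z)\|\leq Cn^{-1/3}$ for some $z\geq1/q+cKn^{-1/3}$. Here $c$ and $C$ do not depend on $K$. For large $K$, the phase $x'$ is polarized.

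\textbf{Case III: $B=O(1)$ and $n\eps^3\to\infty$.} We first show that, with probability $\gtrsim1$, in $O(R)$ steps the chain reaches a phase $\mm(z)+o(\eps)$ with $z\geq z_*$, where $z_*\leq a$ satisfies
\begin{equation}\label{eq:light}
\frac{1-z_*}{q-1}\leq\frac1B-c\eps.
\end{equation}
If $B<\Bh$, take $z_*=z_+$, and use Lemma~\ref{lem:hit} and one further step. If $B>\Bh$, let $u=1-q/B\asymp\eps$ and $z_*=F(1/B+u)$. We have $1/B+u\leq a$ because $B(1-a)<q-1$. By \cite[Lemma 29]{GSV}, $\sum_ig(x_i)\geq g(1/B+u)$ for every phase $x$, so one merge suffices. Inequality \eqref{eq:light} holds because $g(1/B+u)\geq(1+c)u$.

The interval $[z_*,1]$ is invariant under $F$. By \eqref{eq:light} and Lemma~\ref{lem:step}, for each constant $t$, the phase $t$ steps later is $\mm(F^{(t)}(z))+o(\eps)$ w.h.p. If $\eps\asymp1$, it lies in $\cO_\delta$ for large $t$. If $\eps\to0$, then $F(z_*)-z_*\gtrsim\eps$, and $F'=\Lambda-o(1)$ on $[z_*,z_*+O(\eps)]$. So $F^{(t)}(z)\geq1/q+2\eps/\eta$ for large $t$, and the phase is polarized.
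\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Part~\ref{it:c2} of Theorem~\ref{thm:cutoff}]
Here $R=o(t_2)$ and $\liminf B\geq\Bh$. Fix a small $\eta$, and take $\delta$ from Lemma~\ref{lem:ord}. We claim that $\mu(\cO_\delta)\to1$. For bounded $B$, this is the remark after \eqref{eq:laplace}. For $B\to\infty$, by Case I the chain moves into $\cO_\delta$ in a constant number of steps with probability $\gtrsim1$. In the same number of steps it moves out with probability $O(1/\ell)$. The claim follows by stationarity.

Lemmas~\ref{lem:hitmix},~\ref{lem:ord} and~\ref{lem:reach} now show that the distance from $\mu$ is $O(\eta)$ at time $(1+O(\eta))(t_1+t_2)$.

For the lower bound, if $\eps\to0$, start from a polarized phase with $y\leq2\eps/\eta$ and use Lemma~\ref{lem:grow}. Otherwise $t_1=O(1)$, and we start in $\cO_\delta$ with $|M-M_*|\gtrsim\ell$. In both cases, by Part~\ref{it:o3} of Lemma~\ref{lem:ord}, with probability $1-O(\eta)$ we have $|M-M_*|\geq\kappa\ln\ell$ up to time $(1-O(\eta))(t_1+t_2)$. By Part~\ref{it:o2} of that lemma, this inequality has probability $o(1)$ under $\mu$. So the distance from $\mu$ at that time is $1-O(\eta)$. Letting $\eta\to0$ completes the proof.
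\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $B>\Bp$]
We have $t_1+t_2\asymp\ln\ell$. Lemmas~\ref{lem:hitmix},~\ref{lem:ord} and~\ref{lem:reach}, with $\mu(\cO_\delta)\gtrsim1$, give $\Tmix\lesssim R+\ln\ell$. If $R=o(\ln\ell)$, the matching lower bound was just proved. If $R\gtrsim\ln\ell$, then $R\to\infty$, so the regime is metastable and Lemma~\ref{lem:slow} applies.
\end{proof}

\begin{proof}[Proof of Part~\ref{it:c3} of Theorem~\ref{thm:cutoff}]
Since $\Tmix\to\infty$, Theorem~\ref{thm:main} shows that a subsequence in the high temperature regime would satisfy the hypotheses of Part~\ref{it:c1}. A subsequence in the low temperature regime would satisfy those of Part~\ref{it:c2}. So only the critical and metastable regimes occur, with $R\gtrsim\log n$ whenever $B>\Bp$. By Theorem~\ref{thm:main}, Lemma~\ref{lem:slow} and \eqref{eq:rel}, $\Tmix\asymp R\asymp\Trel$. Then \eqref{eq:rel} gives $\Tmix(\xi)\geq2\Tmix$ for a small constant $\xi$ and all large $n$, so no subsequence has cutoff.
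\end{proof}

\end{document}
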